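\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\zp}{\mathbb Z_p}
\newcommand{\qp}{\mathbb Q_p}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\Can}{\mathcal C^{\mathrm{an}}}
\newcommand{\an}{^{\mathrm{an}}}
\newcommand{\cts}{^{\mathcal C^0}}
\newcommand{\us}{^{\mathrm{us}}}
\newcommand{\wh}{\widehat}
\newcommand{\un}{\underline n}
\newcommand{\uk}{\underline k}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
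\newtheorem{thm}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Universal unitary completions and Richardson orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a $p$-adic reductive group $G$ and $\chi$ a character of $P$. We prove that if the locally analytic induction of $\chi$ has a non-zero unitary completion, then $|\chi|^{-1}$ is the weight of a locally bounded semi-invariant function on the nilradical of $P$. This determines the universal unitary completion for every $\chi$ when the complement of the Richardson orbit has codimension at least two. For $\GL_n$ it shows that Emerton's slope inequalities must hold separately for the blocks of each size. We also compute the completion for all irreducible locally analytic vector bundles of the form (algebraic)$\,\otimes\,$(character) on the Grassmannian of $a$-planes in dimension $n\ne 2a$.
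\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be the group of $\qp$-points of a connected reductive group over $\qp$, for instance $\GL_n(F)$ with $F/\qp$ finite. Let $P=MN$ be a proper parabolic subgroup and $\sigma$ a finite-dimensional continuous representation of $M$ over a finite extension $E$ of $\qp$, with a central character $\chi_\sigma$. The locally $\qp$-analytic induction $\pi(\sigma):=(\Ind_P^G\sigma)\an$ has a universal unitary completion $\wh\pi(\sigma)$ (\cite[\S1]{Em05}, \cite[Prop.~3.1]{BH}). Every continuous equivariant map from $\pi(\sigma)$ to a unitary Banach representation, such as a space of $p$-adic automorphic forms, factors through $\wh\pi(\sigma)$. The completion may be zero, and a basic problem is to decide when this happens.

Two general results are known. By Emerton's criterion (\cite[Lemma~4.4.2]{Em06}), if $\wh\pi(\sigma)\ne0$ then
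\begin{equation}\label{emerton}
|\chi_\sigma(z)|\ge1\quad\text{for all central $z\in M$ such that $\Ad(z)$ is power-bounded on $\n$,}
\end{equation}
where $\n$ is the Lie algebra of $N$. If $\chi_\sigma$ is unitary, then $\wh\pi(\sigma)$ is a continuous induction by Breuil--Herzig \cite[Cor.~3.2]{BH}. In the remaining range of positive slopes, Berger--Breuil and Colmez constructed non-zero completions for $\GL_2(\qp)$ (\cite{BB}, \cite{Col}), and De Ieso described the completion for $\GL_2(F)$ as a quotient of a space of $\mathcal C^r$-functions (\cite{DI}). In this article we show that in higher rank $\wh\pi(\sigma)$ vanishes on a large part of that range, and often on all of it.\\

The obstruction comes from the geometry of $\n$. By Richardson's theorem \cite{Ric} the algebraic group underlying $P$ has a dense open orbit $\cO$ in $\n$. Let $\Delta_1,\dots,\Delta_t$ be the irreducible polynomials over $\qp$, up to scalars, that cut out the components of codimension one of the complement of $\cO$. They satisfy $\Delta_i(\Ad(s)e)=\theta_i(s)\Delta_i(e)$ for algebraic characters $\theta_i$ of $P$.

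\begin{thm}[see Theorem \ref{thm:char}]\label{intro}
Let $\chi$ be a continuous character of $M$ such that $\wh\pi(\chi)\ne0$. Then there are real numbers $r_1,\dots,r_t$ such that
$$|\chi|=\prod_i|\theta_i|^{-r_i}$$
and $\prod_i|\Delta_i|^{r_i}$ is bounded on the bounded subsets of $\cO(\qp)\subseteq\n$. In particular, if the complement of $\cO$ has codimension at least two, then for every $\chi$
\begin{equation}\label{rigid}
\wh\pi(\chi)\cong\begin{cases}(\Ind_P^G\chi)\cts&\text{if $\chi$ is unitary,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

For a Borel subgroup of a split group over $\qp$ the $\Delta_i$ are the simple root coordinates, and we recover \eqref{emerton}. For other parabolic subgroups the condition can be much stronger. It takes the following form for $\GL_n$.

\begin{thm}[see Theorem \ref{thm:gln}]\label{introgln}
Let $P\subseteq\GL_n(F)$ be the upper block triangular subgroup with blocks of sizes $n_1,\dots,n_k$, let $\chi=\bigotimes_i\chi_i\circ\det$ and put $\nu_i:=-\val\chi_i(p)$. If $\wh\pi(\chi)\ne0$, then for all $m\ge1$ and $1\le l\le k$
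\begin{equation}\label{ineq}
\sum_{i\le l,\ n_i=m}\nu_i\ \ge\ 0,\qquad\text{with equality for $l=k$.}
\end{equation}
In particular \eqref{rigid} holds if the $n_i$ are pairwise distinct.
\end{thm}

Condition \eqref{emerton} only asks for $\sum_{i\le l}n_i\nu_i\ge0$, with equality for $l=k$. On the projective plane, for example, it allows a half-line of slopes, and only the endpoint survives. The inequalities \eqref{ineq} are those suggested by Arthur's $\SL_2$ (Remark \ref{rk:arthur}), but the proof is local and does not involve Galois representations.

Both theorems follow from a criterion of Hilbert--Mumford type that holds for every $\sigma$ (Theorem \ref{thm:main}). On Grassmannians we use it to obtain a complete answer for vector bundles too.

\begin{thm}[see Theorem \ref{thm:grass}]\label{intrograss}
Let $P\subseteq\GL_n(F)$ have two blocks of different sizes, assume that $E$ contains the Galois closure of $F$, and let $\sigma$ be a character twist of an irreducible $\qp$-algebraic representation of $M$. Then $\wh\pi(\sigma)\ne0$ if and only if there is a surjective $G$-equivariant differential operator $\pi(\sigma)\to\pi(\chi')$ for some unitary character $\chi'$. In that case $\wh\pi(\sigma)\cong(\Ind_P^G\chi')\cts$ for such a character $\chi'$.
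\end{thm}

The proof of the criterion has three parts. (i) An invariant seminorm on $\pi(\sigma)$ has finite order of growth. This is a contraction argument combined with Amice's basis, as in the proof of \cite[Prop.~3.1]{BH}, where the order is zero. (ii) The order of a $p$-adic distribution is already determined by its projections along an open set of linear forms (Proposition \ref{prop:proj}). (iii) If elements of $P$ shrink $\sigma$ while keeping a generic cotangent vector of $G/P$ bounded, then these projections have smaller order than the seminorm itself, by a fixed amount. Repeating (ii) and (iii) makes the order negative, and so the seminorm is zero.

Part (ii) is a $p$-adic counterpart of the lemma of Korevaar--Wiegerinck on directional derivatives \cite{KW}. It uses Newton interpolation at the powers of $q=1+T$, familiar from $q$-Mahler expansions \cite{Con}. The estimate for the denominators is closely related to the one in Arsovski's proof of the $p$-adic Kakeya conjecture \cite{Ars}. Part (iii) is analogous to the radial point estimates of microlocal analysis \cite{Mel}.\\

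Most previous work on invariant norms concerns locally algebraic representations, where Emerton's conditions are expected to be sufficient if the smooth part is generic (\cite{BS}, \cite{CEGGPS}; see \cite{NS} and \cite{Pyv} for recent accounts). Our results apply to the full locally $\qp$-analytic induction and to its quotients, and do not affect that expectation. We know of no earlier vanishing theorem for $\wh\pi(\chi)$ that goes beyond Emerton's conditions. We do not prove the converse of Theorem \ref{intro} in general when $t>0$; see Corollary \ref{cor:reduce} and Example \ref{ex:sharp} for what we can say in that direction.

\subsection{Notation}

Absolute values and valuations satisfy $|p|=p^{-1}$ and $\val(p)=1$. Seminorms are ultrametric, and ``locally analytic'' means locally $\qp$-analytic. A finite-dimensional vector space with a chosen basis carries the supremum norm. We use the model
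$$\pi(\sigma)=\{f\in\Can(G,\sigma): f(gb)=b^{-1}f(g)\ \ \forall\, g\in G,\ b\in P\},\qquad (gf)(x)=f(g^{-1}x),$$
which is isomorphic to the usual one by inversion on $G$. Inductions are unnormalised. We have $\wh\pi(\sigma)\ne0$ if and only if $\pi(\sigma)$ has a non-zero continuous $G$-invariant seminorm.

\section{Preliminaries}\label{sec:prelim}

We show that the order of a distribution on $\zp^d$ is controlled by its projections to $\zp$ (Proposition \ref{prop:proj}), and we recall a result on completions.\\

For $m\ge0$ let $A_m(\zp^d)$ be the set of functions $\zp^d\to E$ that are given on each coset of $p^m\zp^d$ by a power series of Gauss norm at most $1$ on that ball. These sets increase with $m$. We define $A_m(\zp^d,\sigma)$ in the same way, using a basis of $\sigma$. For $\un\in\Z_{\ge0}^d$ put $\binom x{\un}:=\prod_i\binom{x_i}{n_i}$ and $|\un|:=\sum_in_i$. By Amice's theorem \cite{Ami} the functions
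\begin{equation}\label{amice}
\Big(\prod_i\lfloor n_i/p^m\rfloor!\Big)\binom x{\un}
\end{equation}
form an orthonormal basis of the Banach space with unit ball $A_m(\zp^d)$. Consequently the Amice transform $\mu\mapsto\sum_{\un}\mu\big(\binom x{\un}\big)T^{\un}$ identifies the continuous dual of $\Can(\zp^d,E)$ with the ring of analytic functions on the open unit polydisc.

For $a=(a_2,\dots,a_d)\in\zp^{d-1}$ we put $\xi_a(x):=x_1+a_2x_2+\dots+a_dx_d$.

\begin{lm}\label{lm:newton}
Let $\mu$ be a continuous linear form on $\Can(\zp^d,E)$ and let $r,C\ge0$. Suppose that $\big|\mu\big(\binom{\xi_a(x)}n\big)\big|\le C(n+1)^r$ for all $a\in\Z_{\ge0}^{d-1}$ and $n\ge0$. Then for all integers $D\ge1$ and all $|\un|\le D$ we have
$$\Big|\mu\Big(\binom x{\un}\Big)\Big|\le c\,C\,\big(D(1+\log_pD)\big)^r,$$
where $c$ depends only on $p$ and $r$, and $\log_p$ is the real logarithm to base $p$.
\end{lm}
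\begin{proof}
Write $T:=T_1$ and $q:=1+T$. For $v>0$ let $|\cdot|_v$ be the Gauss norm of radius $p^{-v}$ on series in $T$. It is multiplicative.

\emph{Step 1:} We expand the Amice transform $\mathcal A$ of $\mu$. Put $Q_n(U):=\prod_{j=0}^{n-1}(1+U-q^j)$, which lies in the ideal $(T,U)^n$ of $\Z[T,U]$. The relation $UQ_n=Q_{n+1}+(q^n-1)Q_n$ gives $U^k=\sum_{n\le k}h_{k,n}Q_n(U)$ with $h_{k,n}\in T^{k-n}\Z[T]$. Write $\mathcal A=\sum_{\uk}a_{\uk}(T)\prod_{i\ge2}T_i^{k_i}$. Then, as formal power series,
\begin{equation}\label{newton}
\mathcal A=\sum_{\un\in\Z_{\ge0}^{d-1}}b_{\un}(T)\prod_{i\ge2}Q_{n_i}(T_i),\qquad b_{\un}:=\sum_{\uk\ge\un}a_{\uk}\prod_{i\ge2}h_{k_i,n_i}.
\end{equation}
Since $|a_{\uk}|_v\,p^{-v|\uk|}\to0$ for each $v>0$, every $b_{\un}$ converges on the open unit disc.

\emph{Step 2:} We specialise $T_i=q^{a_i}-1$ for $i\ge2$. The left-hand side of \eqref{newton} becomes $\mathcal A_a:=\sum_n\mu\big(\binom{\xi_a(x)}n\big)T^n$. By assumption $|\mathcal A_a|_v\le c_1Cv^{-r}$ for $0<v\le1$, where $c_1:=\sup_{y\ge0}(y+1)^rp^{-y}$. We have $Q_n(q^{a_i}-1)=\binom{a_i}n_qQ_n(q^n-1)$, where $\binom{a_i}n_q\in\Z[q]$ is the Gaussian binomial coefficient. Hence
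$$\mathcal A_a=\sum_{\un\le a}b'_{\un}\prod_{i\ge2}\binom{a_i}{n_i}_q,\qquad b'_{\un}:=b_{\un}\prod_{i\ge2}Q_{n_i}(q^{n_i}-1).$$
This system is unitriangular over $\Z[q]$, so $|b'_{\un}|_v\le c_1Cv^{-r}$ for all $\un$.

\emph{Step 3:} We estimate the denominators. The coefficient of $T^{p^{\val j}}$ in $q^j-1$ is a $p$-adic unit, and $\sum_{j=1}^np^{\val j}\le n(1+\log_pn)$ for $n\ge1$. Therefore
$$|Q_n(q^n-1)|_v=\prod_{j=1}^n|q^j-1|_v\ge p^{-vn(1+\log_pn)}.$$
Take $v^{-1}:=D(1+\log_pD)$. For $|\un|\le D$ we get $|b_{\un}|_v\le p\,c_1Cv^{-r}$, so the coefficients of $b_{\un}$ in degrees at most $D$ are bounded by $p^2c_1Cv^{-r}$. By \eqref{newton} each coefficient of $\mathcal A$ of total degree at most $D$ is a $\Z$-linear combination of these.
\end{proof}

For a continuous seminorm $\|\cdot\|$ on $\Can(\zp^d,E)$ we consider the non-decreasing sequences
$$B(m):=\sup_{f\in A_m(\zp^d)}\|f\|,\qquad R(m):=\sup_{\varphi\in A_m(\zp),\ a\in\zp^{d-1}}\|\varphi\circ\xi_a\|.$$

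\begin{prop}\label{prop:proj}
Suppose that $R(m)=O(p^{rm})$ for some $r\in\R$.
\begin{enumerate}
\item If $r\ge0$, then $B(m)=O(p^{r'm})$ for every $r'>r$.
\item If $r<0$, then $\|\cdot\|=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Hahn--Banach (\cite[\S9]{nfa}), for each $f$ there is a linear form $\mu$ with $|\mu|\le\|\cdot\|$ and $|\mu(f)|\ge p^{-1}\|f\|$. So Lemma \ref{lm:newton} also holds for $\|\cdot\|$ in place of $|\mu|$.

(1) By \eqref{amice} we have $\binom xn\in A_m(\zp)$ for $n<p^m$. Hence $\big\|\binom{\xi_a(x)}n\big\|=O((n+1)^r)$ uniformly in $a$, and the lemma gives $\big\|\binom x{\un}\big\|=O((1+|\un|)^{r'})$. If $j:=\max_i\lfloor n_i/p^m\rfloor$, then $1+|\un|\le d(j+1)p^m$. The seminorm of the function \eqref{amice} is thus $O(|j!|(j+1)^{r'}p^{r'm})$, and $|j!|(j+1)^{r'}$ is bounded.

(2) Here $R=0$, as $R$ is non-decreasing. The lemma with $C=0$ shows that the seminorm vanishes on polynomials, which are dense.
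\end{proof}

We will use the following result to identify completions.

\begin{prop}[{Breuil--Herzig \cite[Prop.~3.1]{BH}}]\label{prop:BH}
Let $Q$ be a parabolic subgroup of $G$ with Levi subgroup $L$. Let $\tau$ be a locally analytic representation of $L$ of compact type which has a central character and is spanned by the $L$-translates of a continuously embedded Banach space. Then $\tau$ has a universal unitary completion $\wh\tau$, and $(\Ind_Q^G\tau)\an$ again satisfies these hypotheses. If the central character of $\tau$ is unitary, the universal unitary completion of $(\Ind_Q^G\tau)\an$ is $(\Ind_Q^G\wh\tau)\cts$.
\end{prop}

\section{A stability condition}\label{sec:stab}

We prove the criterion (Theorem \ref{thm:main}) on which all our results depend.\\

Let $\g$ and $\p$ be the Lie algebras of $G$ and $P$, and $V$ that of the unipotent radical $N^-$ of the opposite parabolic subgroup. Thus $\g=V\oplus\p$, and we write $\pr:\g\to V$ for the projection. The group $P$ acts on $V^*=(\g/\p)^*$, and a non-degenerate invariant form on $\g$ identifies $V^*$ with $\n$. We fix $\xi\in\cO(\qp)\subseteq V^*$ and let $H$ be its stabiliser in $P$. After choosing bases of $V$, $\p$ and $\sigma$, let $h(s)$ for $s\in P$ be the largest of the operator norms of $\Ad(s)$, $\Ad(s^{-1})$ and $\sigma(s)$.

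\begin{df}\label{df:us}
A vector $w\in\sigma$ is \emph{unstable} (for $\xi$) if there are a sequence $(s_k)_{k\ge0}$ in $P$ and constants $C,\delta>0$ such that for all $k$
$$|s_k\xi|\le C,\qquad h(s_k)\le C^{k+1},\qquad|s_kw|\le Cp^{-\delta k}.$$
We let $\sigma\us$ be the span of the unstable vectors.
\end{df}

This does not depend on the bases, and does not change if $\xi$ is scaled. If $s\in P$ is such that $(s^k\xi)_{k\ge0}$ is bounded and $s^kw\to0$, then $w$ is unstable.

\begin{thm}\label{thm:main}
If $\wh\pi(\sigma)\ne0$, then $\sigma\us\ne\sigma$. Moreover $\sigma\us$ is stable under $H$, and all eigenvalues of elements of $H$ on $\sigma/\sigma\us$ have absolute value $1$.
\end{thm}

Before the proof we choose coordinates and establish two lemmas.\\

The orbit map $P\to V^*$, $s\mapsto s\xi$ is a submersion, hence open. So there are a basis $x_1=\xi,x_2,\dots,x_d$ of $V^*$ and an integer $c_0\ge1$ such that
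$$\Omega:=(1+p^{c_0}\zp)x_1+\zp x_2+\dots+\zp x_d\ \subseteq\ K\xi$$
for some compact subset $K\subseteq P$. We identify $V$ with $N^-$ by the exponential map, and with $\qp^d$ by the $x_i$. The group law $x*y$ is polynomial, and $x*y-x-y$ has only terms of degree at least two. After multiplying all the $x_i$ (including $\xi$) by $p^{-j}$ for $j\gg0$, we may assume that $x*y-x-y$ has coefficients in $p^{c_0}\zp$. Then $\Lambda:=\zp^d$ and all $p^m\Lambda$ with $m\ge0$ are subgroups for $*$.

We view $\Can_c(V,\sigma)$ as the subspace of functions in $\pi(\sigma)$ with support in $N^-P$. The group $N^-$ acts on it by left translation, and $g\in M$ acts by
\begin{equation}\label{Maction}
(gf)(x)=\sigma(g)f(\Ad(g^{-1})x).
\end{equation}
As $G/P$ is compact and totally disconnected, $\pi(\sigma)$ is spanned by the $G$-translates of $\Can(\Lambda,\sigma)$. We fix a continuous $G$-invariant seminorm $\|\cdot\|$ on $\pi(\sigma)$, and let $B(m)$ be its supremum on $A_m(\Lambda,\sigma)$. It is finite by continuity.

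\begin{lm}\label{lm:finite}
Let $z$ be a central element of $M$ such that $\Ad(z)\Lambda\subseteq p\Lambda$, and define $r$ by $|\chi_\sigma(z)|=p^{-r}$. Then $B(m)\le p^{rm}B(0)$.
\end{lm}
\begin{proof}
Let $f\in A_m(\Lambda,\sigma)$ and cut $\Lambda$ into cosets $n*\Ad(z^m)\Lambda$. The restriction of $f$ to such a coset is $\chi_\sigma(z)^{-m}nz^mf_n$, where $f_n(y):=f(n*\Ad(z^m)y)$ for $y\in\Lambda$. The polynomial map $y\mapsto n*\Ad(z^m)y-n$ has coefficients in $p^m\zp$, so $f_n\in A_0(\Lambda,\sigma)$.
\end{proof}

Such an element $z$ exists, because a central cocharacter of $M$ acts on $V$ with positive weights.

\begin{lm}\label{lm:gain}
There are $\delta>0$ and an integer $c\ge0$ such that the following holds for all sufficiently large integers $l$. Let $b\in K$, let $u\in\zp[y_1,\dots,y_d]$ be a polynomial with linear part $b\xi$, let $\varphi\in A_{4l}(\zp)$ and let $w\in\sigma\us$. Then $f(y):=\varphi(u(y))\one_{p^{3l}\Lambda}(y)\,bw$ satisfies
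$$\|f\|\le p^{-\delta l}\,|w|\,B(4l+c).$$
\end{lm}
\begin{proof}
Constant factors can be absorbed by decreasing $\delta$. Using a basis of $\sigma\us$ made of unstable vectors, we may therefore assume that $w$ is a fixed unstable vector. Let $(s_k)$ be as in Definition \ref{df:us} and choose $c$ with $|s_k\xi|\le p^c$ for all $k$. Put
$$k:=\lfloor\varepsilon l\rfloor,\qquad s:=s_kb^{-1},$$
where $\varepsilon>0$ is so small that $h(s)\le p^{l/4}$ for all $b\in K$ and $l\gg0$. Since $\|f\|=\|sf\|$, it is enough to bound the Gauss norm of $sf$ on balls of radius $p^{-4l-c}$.

\emph{Step 1:} We compute $sf$. For $Y\in\g$ near $0$ write $\exp Y=\exp(\alpha(Y))\beta(Y)$ with $\alpha(Y)\in V$ and $\beta(Y)\in P$, and put $\gamma(Y):=\sigma(\beta(Y))^{-1}$. Both $\alpha$ and $\gamma$ are convergent power series near $0$, and there is a constant $C_1$ such that
\begin{equation}\label{taylor}
|\alpha(Y)-\pr Y|\le C_1|Y|^2,\qquad|\gamma(Y)-1|\le C_1|Y|.
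\end{equation}
These bounds also hold for Gauss norms, when $Y$ is an analytic function of small Gauss norm on a ball.

We have $s\exp(y)P=\exp(\alpha(\Ad(s)y))P$ for $y\in p^{3l}\Lambda$. So $sf$ is supported in the set of $x\in V$ with $|x|\le p^{-11l/4}$. For such $x$ put $Y:=\Ad(s^{-1})x$. Then $|Y|\le p^{-5l/2}$, and from $s^{-1}\exp(x)=\exp(Y)s^{-1}$ we get
\begin{equation}\label{sf}
(sf)(x)=\one_{p^{3l}\Lambda}(\alpha(Y))\cdot\varphi\big(u(\alpha(Y))\big)\cdot\sigma(s)\gamma(Y)bw.
\end{equation}

\emph{Step 2:} We estimate the three factors on a ball $D$ of radius $p^{-4l-c}$ in this set. All norms are now Gauss norms on $D$, and the \emph{oscillation} of a function is the norm of its difference with its value at the centre. We still have $|Y|\le p^{-5l/2}$. By \eqref{taylor}, $\alpha(Y)=\pr Y+Z$ with $|Z|\le C_1p^{-5l}\le p^{-4l}$.

The oscillation of $\pr Y$ is at most $p^{l/4-4l}$, so that of $\alpha(Y)$ is at most $p^{-3l}$. Thus either $sf$ vanishes on $D$, or $|\alpha(Y)|\le p^{-3l}$ and the first factor in \eqref{sf} is $1$. Assume the latter. As $u$ has integral coefficients, $u(\alpha(Y))$ differs from
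$$u(0)+(b\xi)(\pr Y)=u(0)+(sb\xi)(x)=u(0)+(s_k\xi)(x)$$
by a function of norm at most $\max(|Z|,|\alpha(Y)|^2)\le p^{-4l}$. The linear form $s_k\xi$ has oscillation at most $p^{-4l}$ by the choice of $c$. Hence so does $u(\alpha(Y))$, and the second factor is analytic on $D$ of norm at most $1$. By \eqref{taylor} the third factor has norm at most
$$\max\big(|s_kw|,\ C_1p^{l/4-5l/2}|bw|\big).$$
This decays exponentially in $l$, uniformly in $b\in K$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\sigma\us=\sigma$. We have to show that $\|\cdot\|=0$. For $w$ in our basis of $\sigma$, let $R_w(m)$ be the sequence attached in \S\ref{sec:prelim} to the seminorm $f\mapsto\|fw\|$ on $\Can(\Lambda,E)$.

Let $\varphi\in A_{4l}(\zp)$ and $a\in\zp^{d-1}$. Cutting $\Lambda$ into cosets $n*p^{3l}\Lambda$, we write $(\varphi\circ\xi_a)w$ as a sum of $N^-$-translates of the functions
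$$y\longmapsto\varphi\big(\xi_a(n*y)\big)\one_{p^{3l}\Lambda}(y)\,w.$$
The polynomial $\xi_a(n*y)$ has integral coefficients and its linear part is congruent to $\xi_a$ modulo $p^{c_0}$. That linear part lies in $\Omega$, so it equals $b\xi$ for some $b\in K$. Lemma \ref{lm:gain}, applied to $b^{-1}w\in\sigma\us$, gives
$$R_w(4l)=O\big(p^{-\delta l}B(4l+c)\big).$$
So if $B(m)=O(p^{rm})$ for some $r$, then $R_w(m)=O(p^{(r-\delta/4)m})$ for each $w$. If $r\ge\delta/4$, Proposition \ref{prop:proj}(1) improves the bound to $B(m)=O(p^{(r-\delta/8)m})$. The number $\delta$ does not depend on $r$. Starting from Lemma \ref{lm:finite}, we therefore reach a value $r<\delta/4$ after finitely many steps. Then the seminorm vanishes on $\Can(\Lambda,\sigma)$ by Proposition \ref{prop:proj}(2), and hence on $\pi(\sigma)$.

For the last assertion let $g\in H$. If $w$ is unstable with sequence $(s_k)$, then $gw$ is unstable with sequence $(s_kg^{-1})$. Decompose $\sigma$ into the three summands on which the eigenvalues of $g$ have absolute value $<1$, $=1$ and $>1$. The first and the last lie in $\sigma\us$, as we see from the sequences $(g^k)$ and $(g^{-k})$.
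\end{proof}

\section{Inductions of characters}\label{sec:char}

We prove Theorems \ref{intro} and \ref{introgln}. In this section $\sigma=\chi$ is a character.

\subsection{Local results}

We express Theorem \ref{thm:main} in terms of the semi-invariants $\Delta_i$.\\

If $\wh\pi(\chi)\ne0$, then that theorem gives, for all $\xi\in\cO(\qp)$ and $s\in P$,
\begin{equation}\label{HM}
(s^k\xi)_{k\ge0}\text{ bounded}\quad\Longrightarrow\quad|\chi(s)|\ge1.
\end{equation}
Since $P$ is not reductive, we will also need sequences that are not powers of one element. They are provided by the following two facts. The image of a semialgebraic subset of $(\qp^\times)^j$ under the valuation is definable in Presburger arithmetic \cite{Clu}. A Presburger subset of $\Z^j$ whose coordinates are bounded below is a finite union of sets of the form $v_0+\Z_{\ge0}v_1+\dots+\Z_{\ge0}v_m$ \cite{GS}.

\begin{thm}\label{thm:char}
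If $\wh\pi(\chi)\ne0$, then $|\chi|=\prod_{i=1}^t|\theta_i|^{-r_i}$ for real numbers $r_i$ such that $\psi:=\prod_i|\Delta_i|^{r_i}$ is bounded on the bounded subsets of $\cO(\qp)$. If $t=0$, then \eqref{rigid} holds for all $\chi$.
\end{thm}
\begin{proof}
\emph{Step 1:} We find the $r_i$. Let $\mathbf P$ and $\mathbf H$ be the algebraic groups underlying $P$ and $H$, and $X$ the group of characters of $\mathbf P$ defined over $\qp$. The map $\theta\mapsto\val\circ\,\theta$ identifies $X\otimes\R$ with the space of continuous homomorphisms $P\to\R$. By \eqref{HM} the homomorphism $\val\circ\,\chi$ vanishes on $H$. Vanishing on $H$ is a system of linear equations with integer coefficients, so $\val\circ\,\chi$ is a real linear combination of elements $\theta\in X$ with $|\theta|=1$ on $H$.

Such a $\theta$ is trivial on the identity component of $\mathbf H$. Otherwise it would be non-trivial on a maximal torus defined over $\qp$, hence on the split part of that torus, and $\theta(H)$ would be unbounded. So some power $\theta^j$ is trivial on $\mathbf H$. Then $s\xi\mapsto\theta^j(s)$ is an invertible regular function on $\cO\cong\mathbf P/\mathbf H$, defined over $\qp$. It is a scalar multiple of $\prod_i\Delta_i^{m_i}$ for some integers $m_i$, and $\theta^j=\prod_i\theta_i^{m_i}$. This gives the $r_i$.

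\emph{Step 2:} Suppose that $\psi$ is unbounded on $\mathcal L\cap\cO(\qp)$ for a lattice $\mathcal L\subseteq\n$. There are finitely many $P$-orbits in $\cO(\qp)$ (\cite[III.4]{Ser}), so we can choose $\xi$ such that $\psi$ is unbounded on $\mathcal L\cap P\xi$. We have $\psi(s\xi)=|\chi(s)|^{-1}\psi(\xi)$. Fix an algebraic embedding of $G$ in a special linear group, and let $\Sigma\subseteq\Z^{t+1}$ be the set of all
$$(\val\theta_1(s),\dots,\val\theta_t(s),\val\lambda),$$
where $s\in P$ and $\lambda\in\zp\setminus\{0\}$ are such that $s\xi\in\mathcal L$ and the matrix $\lambda s$ is integral. Its coordinates are bounded below, since the $\Delta_i$ are bounded on $\mathcal L$. By the two facts above, $\Sigma$ is a finite union of sets $v_0+\sum_j\Z_{\ge0}v_j$.

The linear form $\ell(y):=-\sum_{i\le t}r_iy_i$ computes $\val\chi(s)$, so it is not bounded above on $\Sigma$. Hence $\ell(v_j)>0$ for some $j\ge1$ in one of these sets. Choose $s_k\in P$ giving the point $v_0+kv_j$. Then $s_k\xi$ is bounded, $h(s_k)$ grows at most exponentially, and $|\chi(s_k)|$ decays exponentially. This contradicts Theorem \ref{thm:main}.

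If $t=0$, Step 1 shows that $\wh\pi(\chi)=0$ unless $\chi$ is unitary. The unitary case is Proposition \ref{prop:BH}.
\end{proof}

\begin{rk}
As $\cO(\qp)$ is dense in $\n$, the boundedness of $\psi$ forces $r_i\ge0$ whenever $\Delta_i$ has a $\qp$-rational zero at which no other $\Delta_j$ vanishes.
\end{rk}

We now turn to $\GL_n(F)$, with the notation of Theorem \ref{introgln}.

\begin{thm}\label{thm:gln}
If $\wh\pi(\chi)\ne0$, then \eqref{ineq} holds. If the $n_i$ are pairwise distinct, then \eqref{rigid} holds for all $\chi$.
\end{thm}
\begin{proof}
Let $v_{i,m}$ ($1\le m\le n_i$) be the standard basis of the $i$-th block and put $I_m:=\{i:n_i\ge m\}$. As in \cite{BHRR}, let $e\in\n$ send $v_{i,m}$ to $v_{i',m}$, where $i'$ is the predecessor of $i$ in $I_m$, and to $0$ if there is none. Its Jordan blocks have sizes $\#I_m$, so its centraliser in $\GL_n$ has dimension $\sum_in_i^2=\dim M$. It follows that any element of $\n$ with this Jordan type has a $P$-orbit of dimension $\dim N$, and so lies in $\cO$.

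Fix $l$ and put $S_m:=\sum_{i\in I_m,\,i\le l}\nu_i$ and $S'_m:=\sum_{i\in I_m,\,i>l}\nu_i$. The sum in \eqref{ineq} is $S_m-S_{m+1}$.

\emph{Step 1:} We show that $S_m\ge0$ and $S_m+S'_m=0$. Let $s$ multiply the $v_{i,m}$ with $i\le l$ by $p$ and fix the other basis vectors. Conjugation by $s$ multiplies at most one entry of $e$ by $p$ and fixes the others. So $S_m\ge0$ by \eqref{HM}. The element that multiplies all the $v_{i,m}$ ($i\in I_m$) by $p$ centralises $e$, whence $S_m+S'_m=0$. This proves the equality in \eqref{ineq} for $l=k$.

\emph{Step 2:} We show that $S_m\ge S_{m+1}$. If $I_{m+1}$ is contained in $[1,l]$ or in $[l+1,k]$, then $S_{m+1}=0$ and we are done by Step 1. Otherwise, for $j\in\{m,m+1\}$, let $y_j$ be the vector $v_{i,j}$ with $i\le l$ maximal, and $y'_j$ the one with $i>l$ minimal. Thus $ey'_j=y_j$. Define $e'\in\n$ by
$$e'y'_m=y_m+y_{m+1},\qquad e'y'_{m+1}=y_m,$$
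and $e'=e$ on the other basis vectors. On the span of the $v_{i,m}$ and the $v_{i,m+1}$, the operator $e'$ has a kernel of dimension two. It is nilpotent of exact order $\#I_m$ there, because $I_{m+1}\subseteq I_m$. So $e'$ has the same Jordan type as $e$, and $e'\in\cO$.

Let $s$ multiply by $p$ the $v_{i,m}$ with $i\le l$ and the $v_{i,m+1}$ with $i>l$. Conjugation by $s$ multiplies the entry of $e'$ from $y'_m$ to $y_m$ by $p$, and fixes the others. By \eqref{HM} we get $0\le S_m+S'_{m+1}=S_m-S_{m+1}$.

If the $n_i$ are distinct, the equalities in \eqref{ineq} say that $\chi$ is unitary, and we conclude by Proposition \ref{prop:BH}.
\end{proof}

\begin{coroll}\label{cor:reduce}
Suppose that blocks of equal size are consecutive. Let $Q\supseteq P$ be obtained by merging the blocks of each size, let $L$ be its standard Levi subgroup and put $\tau:=(\Ind_{P\cap L}^L\chi)\an$. Then $\wh\pi(\chi)\cong(\Ind_Q^G\wh\tau)\cts$ for every $\chi$.
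\end{coroll}
\begin{proof}
We have $\pi(\chi)\cong(\Ind_Q^G\tau)\an$. If the central character of $\tau$ is unitary, apply Proposition \ref{prop:BH}. If not, then $\wh\tau=0$, and one of the equalities in \eqref{ineq} fails, so $\wh\pi(\chi)=0$.
\end{proof}

\subsection{Global applications}

We record the consequence for $p$-adic automorphic forms.

\begin{coroll}\label{cor:global}
Let $\Gamma$ be a closed cocompact subgroup of $G$. If $\pi(\chi)$ has a non-zero $\Gamma$-invariant continuous linear form $\mu$, then $\chi$ satisfies the conclusion of Theorem \ref{thm:char}, and \eqref{ineq} if $G=\GL_n(F)$.
\end{coroll}
\begin{proof}
The invariant seminorm $f\mapsto\sup_{g\in G}|\mu(gf)|$ is finite, as $\Gamma\backslash G$ is compact. It is continuous because $\pi(\chi)$ is barrelled.
\end{proof}

This applies to the $p$-arithmetic subgroups of any reductive group over a number field that is compact at infinity, including those of exceptional type.

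\begin{rk}\label{rk:arthur}
The following heuristic, which is not used in any proof, explains \eqref{ineq}. Consider a family of automorphic forms whose Arthur $\SL_2$ has irreducible summands of dimensions $n_1,\dots,n_k$. Its Galois representations should have the form $\bigoplus_m\rho_m\otimes(1\oplus\varepsilon\oplus\dots\oplus\varepsilon^{m-1})$, where $\varepsilon$ is the cyclotomic character and $\rho_m$ is trianguline with parameters the $\chi_i$ such that $n_i=m$, up to normalisation. Then \eqref{ineq} lists the slope inequalities for the triangulation of each $\rho_m$.
\end{rk}

\subsection{Special cases and examples}

We give further cases of \eqref{rigid}, and a case where \eqref{ineq} is sharp.

\begin{ex}
The complement of $\cO$ has codimension at least two, so that \eqref{rigid} holds, for the following split groups over any $F$.
\begin{enumerate}
\item $\mathrm{Sp}_{2n}$ with $n\ge2$, and $P$ the stabiliser of a line. Here $\n$ is a Heisenberg algebra and $\cO$ is the complement of its centre.
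\item $\mathrm{SO}_{2n}$ with $n\ge3$ odd, and $P$ a Siegel parabolic subgroup. Here $\cO$ consists of the alternating matrices of rank $n-1$.
\item A group of type $E_6$, and $M$ of type $D_5$. Here $\n$ is a half-spin representation and $\cO$ is the complement of the cone of pure spinors.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:sharp}
Let $F=\qp$ and suppose that the $n_i$ are distinct, except that $n_j=n_{j+1}=1$. Then \eqref{ineq} says that $\nu_j=-\nu_{j+1}\ge0$ and that the other $\nu_i$ vanish. Corollary \ref{cor:reduce} reduces the computation of $\wh\pi(\chi)$ to that of the completion of a principal series of $\GL_2(\qp)$. If the weight of $\chi_j\chi_{j+1}^{-1}$ is not an integer, the latter is non-zero for every $\nu_j>0$ by \cite{Col}. For these characters \eqref{ineq} is therefore necessary and sufficient.
\end{ex}

\section{Vector bundles on Grassmannians}\label{sec:grass}

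We prove Theorem \ref{intrograss}, by showing that the quotient $\sigma/\sigma\us$ is the symbol of an equivariant differential operator.\\

Let $G=\GL_n(F)$ and $M=\GL_a(F)\times\GL_b(F)$ with $a\ne b$, and assume that $E$ contains the Galois closure of $F$. Let $\sigma=W\otimes\chi$, where $W$ is an irreducible algebraic representation of $\mathbf M:=(\mathrm{Res}_{F/\qp}(\GL_a\times\GL_b))_E$ and $\chi$ is a continuous character.

\begin{thm}\label{thm:grass}
If $\wh\pi(\sigma)\ne0$, then there are a unitary character $\chi'$ of $M$ and a surjective $G$-equivariant differential operator $\Psi:\pi(\sigma)\to\pi(\chi')$ which induces an isomorphism $\wh\pi(\sigma)\cong(\Ind_P^G\chi')\cts$.
\end{thm}

The converse in Theorem \ref{intrograss} is clear, since $\pi(\chi')$ has an invariant supremum norm.

\begin{proof}
After applying an outer automorphism of $G$ we may assume that $a>b$. We keep the notation of \S\ref{sec:stab}, with a non-zero seminorm $\|\cdot\|$. The group $V$ is now abelian, and $z:=(1,p)\in M$ acts on it by $p$. Write $|\chi_\sigma(z)|=p^{-r}$. We regard polynomials on $V^*$ as differential operators with constant coefficients on $V$.

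\emph{Step 1:} We construct the symbol. The orbit $\cO\subseteq\Hom(F^b,F^a)$ consists of the injective maps, and its complement has codimension at least two. The stabiliser $H_M$ of $\xi$ in $M$ is $(\GL_b(F)\times\GL_{a-b}(F))\ltimes U$, where $U\cong\Hom(F^{a-b},F^b)$. By Theorem \ref{thm:main}, $\sigma/\sigma\us$ is a non-zero representation of $H_M$ on which all eigenvalues are units.

The central element $p$ of $\GL_{a-b}(F)$ acts on the Lie algebra of $U$ by $p^{-1}$. So this Lie algebra, and hence $U$, acts trivially on $\sigma/\sigma\us$. The groups $\SL_b(F)$ and $\SL_{a-b}(F)$ act algebraically, and they also act trivially, as one sees by evaluating highest weights on a regular dominant cocharacter at $p$. The space of coinvariants $W_U$ is an irreducible algebraic representation of $\GL_b(F)\times\GL_{a-b}(F)\times\GL_b(F)$, in which the factor $\GL_b(F)$ of $H_M$ sits diagonally. By Schur's lemma $\sigma/\sigma\us$ has dimension one.

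Thus $H_M$ acts on it by $\eta\chi$ for an algebraic character $\eta$. The pair of determinants maps $H_M$ onto $F^\times\times F^\times$ with kernel the derived group. So $\eta$ extends to $\mathbf M$, and $\chi':=\eta\chi$ is a unitary character of $M$. Let $\lambda$ be a linear form on $\sigma$ with kernel $\sigma\us$. As $H_M$ is Zariski dense in the stabiliser of $\xi$ in $\mathbf M$, the formula
$$\Phi(g\xi):=\eta(g)\,\lambda\circ W(g)^{-1}\qquad(g\in\mathbf M)$$
defines a nowhere vanishing regular map $\cO_E\to\sigma^*$. It extends to a polynomial map on $V^*\otimes E$, which is homogeneous, say of degree $j$. By \eqref{Maction} the operator
$$\Phi(\partial):\Can_c(V,\sigma)\longrightarrow\Can_c(V,\chi')$$
is equivariant for $MN^-$. Neither $\chi'$ nor $\Phi$ depends on the seminorm.

\emph{Step 2:} Write $\Phi_w:=\Phi(\cdot)(w)$ for $w\in\sigma$. Fix $w,w'\in\sigma$ and put $D:=\Phi_w\,w'-\Phi_{w'}\,w$. We show that the seminorm $\|f\|_D:=\|D(\partial)f\|$ vanishes on $\Can(\Lambda,E)$.

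Let $B_D$ and $R_D$ be its sequences as in \S\ref{sec:prelim}. If $\zeta=g\xi\in\Omega$ with $g\in K$, then $D(\zeta)$ lies in a bounded subset of $\sigma$, and $D(\zeta)\in\ker\Phi(\zeta)=g\sigma\us$. For $\varphi\in A_m(\zp)$ we have $D(\partial)(\varphi\circ\zeta)=(\varphi^{(j)}\circ\zeta)D(\zeta)$ and $p^{jm}\varphi^{(j)}\in A_m(\zp)$. Cutting $\Lambda$ into cosets as in the proof of Theorem \ref{thm:main}, we deduce from Lemmas \ref{lm:finite} and \ref{lm:gain} that $R_D(m)=O(p^{(r+j-\delta/4)m})$. In either case of Proposition \ref{prop:proj} it follows that $B_D(m)=o(p^{(r+j)m})$.

On the other hand, let $f\in A_{m_0}(\Lambda)$ and $f_m(x):=f(p^{-m}x)$, extended by zero. Then $f_m\in A_{m_0+m}(\Lambda)$, and invariance under $z^m$ gives $\|f_m\|_D=p^{(r+j)m}\|f\|_D$. Letting $m\to\infty$ we get $\|f\|_D=0$.

\emph{Step 3:} We show that on $\Can_c(V,\sigma)$ the seminorm factors through $\Phi(\partial)$. Let $\mu$ be a linear form on $\Can(\Lambda,\sigma)$ bounded by $\|\cdot\|$. Let $\mathcal A_w$ be the Amice transform of $f\mapsto\mu(fw)$ and put $\mathbf t:=(\log(1+T_i))_i$. Step 2 says that
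$$\Phi_w(\mathbf t)\mathcal A_{w'}=\Phi_{w'}(\mathbf t)\mathcal A_w\qquad\text{for all $w,w'$.}$$
Hence $\mathcal A_w=\Phi_w(\mathbf t)\mathcal B$ for a meromorphic function $\mathcal B$ independent of $w$, whose poles lie in the common zero locus of the $\Phi_w(\mathbf t)$. This locus has codimension at least two, because $\mathbf t$ is \'etale. By normality $\mathcal B$ is analytic. So $\mu$ is the composite of $\Phi(\partial)$ with a distribution. By Hahn--Banach and translation invariance, $\|\cdot\|$ vanishes on the kernel of $\Phi(\partial)$.

Choose $w$ with $\Phi_w\ne0$. The transpose of $\Phi_w(\partial)$ on $\Can(\Lambda,E)$ is multiplication by $\Phi_w(\mathbf t)$, which is injective with closed image (\cite[\S3]{ST}). So $\Phi(\partial)$ is surjective, and it is open by the open mapping theorem for spaces of compact type. Therefore $\|f\|=\|\Phi(\partial)f\|'$ for a non-zero continuous seminorm $\|\cdot\|'$ on $\Can_c(V,E)$.

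\emph{Step 4:} We extend $\Phi(\partial)$ to $G/P$. Since $\chi'$ is unitary, $\|\cdot\|'$ is invariant under translations and under dilation by $p$. So it is bounded on the $A_m(\Lambda)$ uniformly in $m$, hence on the functions $\binom x{\un}$. By Mahler's theorem it is bounded by a multiple of the supremum norm. The characteristic functions of all balls have the same seminorm $\kappa$. They span a dense subspace for the supremum norm, so $\kappa\ne0$.

For $f\in\pi(\sigma)$ put $\ell(f):=(\Phi(\partial)f)(0)$. The preceding paragraph gives
$$\kappa\,|\ell(f)|=\lim_{m\to\infty}\|\one_{p^m\Lambda}f\|.$$
An element $u\in N$ fixes the origin of $G/P$ and acts trivially on the tangent space there. So it preserves $p^m\Lambda$ for $m\gg0$, and $|\ell(uf)|=|\ell(f)|$ for all $f$. The forms $\ell\circ u$ and $\ell$ then have the same kernel, so $N$ acts on $\ell$ by a character. This character is invariant under conjugation by $M$, and is therefore trivial. Hence $\ell:\pi(\sigma)\to\chi'$ is $P$-equivariant, and $(\Psi f)(g):=\ell(g^{-1}f)$ defines a $G$-equivariant map $\Psi:\pi(\sigma)\to\pi(\chi')$. It equals $\Phi(\partial)$ on the big cell, so it is a differential operator.

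Partition $G/P$ into compact open sets, each contained in a translate of the big cell. Step 3 shows that $\Psi$ is surjective, hence open, and that every continuous invariant seminorm on $\pi(\sigma)$ vanishes on $\ker\Psi$. So $\wh\pi(\sigma)\cong\wh\pi(\chi')$, and this is $(\Ind_P^G\chi')\cts$ by Proposition \ref{prop:BH}.
\end{proof}

\begin{ex}
The operator $\Psi$ can have positive order. Take $F=\qp$ and twist the last differential $\Omega^{d-1}\to\Omega^d$ of the locally analytic de Rham complex of $G/P$ by a smooth character of $M$ that makes the target an induction of a unitary character. The source is then induced from a representation with non-unitary central character, and has a non-zero completion.
\end{ex}

\end{document}
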